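# Lipschitz harmonic maps of the plane are dressed vacua up to unitons

Claude

*Autonomous unpublished manuscript*

**Abstract.** Burstall and Pedit proved that a primitive harmonic map $\mathbb C\to G/K$ of semisimple finite type lies in the dressing orbit of a vacuum solution. We remove both hypotheses. Every primitive harmonic map with bounded derivative is obtained from a homogeneous one by dressing and adding finitely many unitons, and we give a complete invariant for these operations. If the derivative is semisimple, no unitons are needed. Every harmonic torus in a symmetric space of compact type has a finite cover obtained from a torus of finite type by adding unitons. In $\mathrm U(n)$ no cover is needed and $n-1$ unitons suffice, which extends Uhlenbeck's factorisation theorem from spheres to tori. The bound on the derivative cannot be replaced by any weaker pointwise growth condition.

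## 1. Introduction

### 1.1 Setting

We follow [BP]. Let $G$ be a compact connected semisimple group and $\tau$ an automorphism of order $k\ge2$. Put $K=G^\tau$ and $\omega=e^{2\pi i/k}$, and let $\mathfrak g_j\subset\mathfrak g^{\mathbb C}$ be the $\omega^j$-eigenspace of $\tau$. Fix a faithful unitary representation of $G\rtimes\langle\tau\rangle$. Then $G\subset\mathrm U(n)$, and $\tau$ is conjugation by a unitary matrix $\hat\tau$ with $\hat\tau^k=1$.

A matrix function is *twisted* if $X(\omega\lambda)=\tau X(\lambda)$. The symbol $O(\cdot)$ refers to the order at $\lambda=0$, with no uniformity in other variables implied. We use the following notation.

- $\mathcal O\subset\mathcal M$ are the holomorphic and meromorphic germs at $\lambda=0$. The algebraic closure $\overline{\mathcal M}$ is the field of convergent Puiseux series. For $s=\lambda^{1/m}$, $\mathcal O_s$ denotes the holomorphic germs in $s$.
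- $\mathcal L$ and $\mathcal L^+$ are the groups of twisted elements of $G^{\mathbb C}(\mathcal M)$ and $G^{\mathbb C}(\mathcal O)$.
- $\mathfrak l$ is the Lie algebra of $\mathcal L$, and $\mathfrak l_j=\{\zeta\in\mathfrak l:\zeta=O(\lambda^j)\}$.
- $\Lambda$ is the group of twisted holomorphic maps $\mathbb C^*\to G^{\mathbb C}$ sending $S^1$ to $G$. Its Laurent polynomial elements form $\Lambda_{\rm alg}=\Lambda\cap\mathcal L$. Also $\Lambda\cap\mathcal L^+=K$.
- For a Laurent polynomial $p$, put $\bar p(\lambda)=-p(1/\bar\lambda)^*$. We use the same notation in the variable $s$.

An *extended framing* is a smooth map $F:\mathbb C\to\Lambda$ with $F^{-1}\partial F=O(\lambda^{-1})$ and $F^{-1}\bar\partial F=O(1)$. It is *based* if $F(0)=1$. The maps $f=F|_{\lambda=1}K$ are the *primitive harmonic maps* $\mathbb C\to G/K$. For $k=2$ these are all the harmonic maps into the symmetric space $G/K$. A map with $f(0)=K$ has a based extended framing, unique up to a $K$-valued gauge.

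The *extended solution* $E=F\cdot(F|_{\lambda=1})^{-1}$ satisfies
$$E^{-1}dE=(\lambda^{-1}-1)\Phi\,dz+(1-\lambda)\Phi^*d\bar z,\qquad \bar\partial\Phi=[\Phi,\Phi^*].\tag{1}$$
Here $\Phi$ represents $\partial f$, so $f$ is Lipschitz exactly when $\Phi$ is bounded.

We also allow the *untwisted case* $G=K=\mathrm U(n)$, $k=1$. In this case $f$ means $E|_{\lambda=-1}$, and every harmonic map $\mathbb C\to\mathrm U(n)$ arises in this way [Uh].

By McIntosh's theorem ([Mc], [BP, Thm 2.1]), a twisted holomorphic map from a punctured disc about $0$ to $G^{\mathbb C}$ factors as $hb$ with $h\in\Lambda$ and $b\in\mathcal L^+$. The factors are unique, and smooth in parameters, if we require $b(0)\in B$, where $K^{\mathbb C}=KB$ is an Iwasawa decomposition. The untwisted case follows from that of $\mathrm{SU}(n)$ by factorising the determinant. In particular,
$$\mathcal L=\Lambda_{\rm alg}\,\mathcal L^+.\tag{2}$$

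For $g\in\mathcal L^+$, the *dressed* framing $g\#F$ is the $\Lambda$-factor of $gF$. For $\zeta\in\mathfrak l_{-1}$, the *Symes framing* $F^\zeta$ is the $\Lambda$-factor of $e^{z\zeta}$. By [BP, Prop. 2.11], a based map has *finite type* exactly when it is framed by some $F^\zeta$ with
$$\zeta=\lambda^{d-1}\xi,\qquad \xi=\bar\xi=\sum_{|j|\le d}\xi_j\lambda^j,\qquad d\equiv1\pmod k.$$

For $F^\zeta$, the field $\Phi$ is the residue of $E^{-1}\zeta E$ and is conjugate to the residue of $\zeta$. If $\zeta$ is a Laurent polynomial, this gives
$$\|\Phi\|\le\max_{S^1}\|\zeta\|.\tag{3}$$
So maps of finite type are Lipschitz.

### 1.2 Previous results

Burstall and Pedit [BP, Thm 3.7, Cor. 3.8], extending work of Dorfmeister and Wu [DW], proved the following. *If $\zeta\in\mathfrak l_{-1}$ has semisimple residue, then up to gauge*
$$F^\zeta=g\#\exp(z\eta_0+\bar z\bar\eta_0),\qquad \eta_0=\lambda^{-1}A,\quad A\in\mathfrak g_{-1},\quad[A,A^*]=0.\tag{4}$$
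This covers maps of semisimple finite type, and so tori with semisimple derivative [BFPP]. Through twistor lifts it covers non-isotropic tori in spheres and complex projective spaces [Bu]. Hitchin [Hi] described all harmonic tori in $S^3$.

At the other extreme, $f$ has *finite uniton number* if $F$ is a Laurent polynomial of bounded degree. Uhlenbeck [Uh] proved that every harmonic sphere in $\mathrm U(n)$ is obtained from a constant by adding at most $n-1$ unitons. Aleman, Pacheco and Wood [APW] gave a general criterion for finite uniton number. For $F^\zeta$ it says that the characteristic polynomial of $\zeta$ is holomorphic at $0$.

There are harmonic tori that have neither finite type nor finite uniton number [Pa]; see also [CP]. A torus in a complex Grassmannian with both properties is constant [PW]. I know of no earlier structure theorem for all harmonic tori in a general symmetric space, and of none for Lipschitz maps of the plane.

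### 1.3 New results

Call a matrix over $\overline{\mathcal M}$ *polar* if it is diagonalisable and its eigenvalues lie in $s^{-1}\mathbb C[s^{-1}]$ for some $s=\lambda^{1/m}$. Call a family of invertible matrices *moderate* if its members and their inverses are meromorphic at $s=0$, with poles of bounded order. An *exponent* of a family $Y(z)$, $z\in\mathbb C$, is a polar matrix $\eta$ such that $e^{-z\eta}Y(z)$ is moderate. Thus finite uniton number means exponent $0$.

A *vacuum potential* is a polar matrix
$$\eta_0=\lambda^{-1}A+C,\qquad A\in\mathfrak g_{-1},\quad C\in\mathfrak g_0,\quad[\eta_0,\bar\eta_0]=0.$$
Its *vacuum* is $F^0=\exp(z\eta_0+\bar z\bar\eta_0)$. This has exponent $\eta_0$ and frames an orbit of an abelian group of isometries. The vacua in (4) are those with $C=0$.

We say that $F$ is *equivalent* to $F'$ if
$$F(z)=\gamma\,(g\#F')(z)\,R(z),\tag{5}$$
where $\gamma\in\Lambda_{\rm alg}$ and $g\in\mathcal L^+$ are independent of $z$, and $R(z)\in\Lambda_{\rm alg}$ has degree bounded in $z$. The factor $\gamma$ moves the map by an isometry. We call multiplication by $R$ *adding finitely many unitons*. Section 6 shows that this agrees with Uhlenbeck's operation.

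**Theorem A.** *Let $F$ be a based extended framing of a Lipschitz map, or let $F=F^\zeta$ for any $\zeta\in\mathfrak l_{-1}$. Then $F$ has a unique exponent $\eta$, which lies in $\mathfrak l$, and $F$ is equivalent to a vacuum. Two such framings are equivalent if and only if all $G$-invariant polynomials agree on their exponents.*

Both extensions of (4) are necessary. The map $\wp:\mathbb C\to S^2$ has exponent $0$ and is not a dressed constant. The vacuum potential $\left(\begin{smallmatrix}0&\lambda^{-1}\\1&0\end{smallmatrix}\right)$ for $\mathrm U(2)$ has eigenvalues $\pm\lambda^{-1/2}$, so its vacuum is not equivalent to one with $C=0$.

**Theorem B.** *Let $k\ge2$. A based Lipschitz primitive harmonic map lies in the dressing orbit of a vacuum with $C=0$ if and only if $\Phi(z)$ is semisimple for every $z$.*

For example, every bounded solution of $\Delta u+\sinh u=0$ on the plane is obtained by dressing $u=0$.

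**Theorem C.** *If $f$ has a period lattice $\Gamma$, the decomposition $F=\gamma(g\#F^0)R$ can be chosen so that $g\#F^0$ frames a map of finite type that is periodic under a finite-index subgroup of $\Gamma$.*

**Theorem D.** *The based extended solution of a Lipschitz harmonic map $f:\mathbb C\to\mathrm U(n)$ factors as*
$$E=E_0\,(p_1+\lambda p_1^\perp)\cdots(p_{n-1}+\lambda p_{n-1}^\perp).$$
*Here the $p_j(z)$ are Hermitian projections, each partial product $E_j$ is an extended solution, and $E_0|_{\lambda=-1}$ is a dressed vacuum up to isometry. If $f$ has period lattice $\Gamma$, one can arrange that $E_0|_{\lambda=-1}$ has finite type and every $E_j|_{\lambda=-1}$ is $\Gamma$-periodic. The number $n-1$ is optimal.*

**Theorem E.** *Let $\psi:[0,\infty)\to[1,\infty)$ be increasing and unbounded. There is a harmonic map $\mathbb C\to S^2$, with $\Phi$ everywhere semisimple and $\|\Phi(z)\|\le1+\psi(|z|)$, whose based framing is not equivalent to a vacuum.*

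The main step is the existence of the exponent (Section 3). The formal WKB decomposition of (1) is usually local and divergent. We show that it is global and convergent when $\Phi$ is bounded. Section 4 then conjugates the exponent to a vacuum potential by a fixed point argument.

## 2. Exponents

For $s=\lambda^{1/m}$ put $(\sigma X)(s)=\hat\tau^{-1}X(e^{2\pi i/km}s)\hat\tau$. The $\sigma$-fixed functions are the twisted functions of $\lambda$. We write the spectral decomposition of a polar matrix as $\eta=\sum_q q\,\Pi_q$.

**Lemma 2.1.**

(a) *If $\eta,\eta'$ are polar, and both $X$ and $e^{-\eta}Xe^{\eta'}$ have entries in $\overline{\mathcal M}$, then $\eta X=X\eta'$.*

(b) *Exponents are unique. The exponent of a twisted $G^{\mathbb C}$-valued family lies in $\mathfrak l$.*

(c) *For $\zeta\in\mathfrak l$, the family $e^{z\zeta}$ has an exponent $\zeta_{\rm pol}$, which commutes with $\zeta$. In every representation of $G$, the eigenvalues of $\zeta_{\rm pol}$ are the principal parts of those of $\zeta$.*

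(d) *Let $F'$ have exponent $\eta'$, and let $u=\gamma g$ with $\gamma\in\Lambda_{\rm alg}$, $g\in\mathcal L^+$. Then (5) holds for some $R$ of bounded degree if and only if $F$ has exponent $u\eta'u^{-1}$.*

*Proof.* (a) The matrix $e^{q'-q}\Pi_qX\Pi'_{q'}$ is meromorphic. For $q\ne q'$ the scalar factor has an essential singularity, so $\Pi_qX\Pi'_{q'}=0$.

(b) Uniqueness is (a) with $X=1$. If the family is twisted, then $\sigma\eta$ is also an exponent, so $\sigma\eta=\eta$. If $v$ is a $G^{\mathbb C}$-invariant mixed tensor, then $e^{-\eta}v=e^{-\eta}Y(1)v$ is meromorphic. Since $\eta$ is polar on tensors, (a) gives $\eta v=0$. A reductive linear group is the stabiliser of its invariant tensors, so $\eta$ takes values in $\mathfrak g^{\mathbb C}$.

(c) Let $\zeta_{\rm pol}$ act on each generalised eigenspace of $\zeta$ by the principal part of the eigenvalue. Then $\nu=\zeta-\zeta_{\rm pol}$ has bounded eigenvalues. By Cayley–Hamilton its powers have poles of bounded order, so $e^{z\nu}$ is moderate. In tensor representations, and hence in all representations, $\zeta_{\rm pol}$ remains polar and $\nu$ has bounded eigenvalues.

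(d) The framing $\gamma(g\#F')\in uF'\mathcal L^+$ has exponent $u\eta'u^{-1}$. By the reality condition, a family in $\Lambda$ is moderate exactly when it consists of Laurent polynomials of bounded degree. ∎

By (c), $F^\zeta$ has exponent $\zeta_{\rm pol}$. Note also that $E$ and $F$ have the same exponent whenever either has one.

## 3. Lipschitz maps have exponents

**Theorem 3.1.** *Let $E$ satisfy (1), with $E(0)=1$ and $\Phi$ bounded. Then $E$ has an exponent $\eta=\sum q\,\Pi_q$ with every $q=O(\lambda^{-1})$. The family $U(z)=e^{-z\eta}E(z)$ satisfies*
$$U(w)^{-1}\Pi_q\,U(z)=O(\lambda^{1-n})\qquad\text{for all }z,w,q.\tag{6}$$
*If $\Phi$ is everywhere semisimple, then $U^{\pm1}=O(1)$, and $\eta=O(\lambda^{-1})$ has semisimple residue.*

Let $\mathcal B$ be the ring of real-analytic functions $\mathbb C\to\mathbb C$ that are bounded together with each of their derivatives. The equation $\bar\partial\Phi=[\Phi,\Phi^*]$ is an analytic elliptic system. Analytic regularity and interior estimates on unit discs show that $\Phi$ has entries in $\mathcal B$.

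For a disc $\Delta$, restriction embeds $\mathcal B$ in the ring $\mathcal A$ of real-analytic functions on $\Delta$. So *an identity or order estimate for formal series with coefficients in $\mathcal B$ holds on $\mathbb C$ as soon as it holds on $\Delta$.*

**Lemma 3.2.** *A holomorphic function $e$ on $\Delta$ that is integral over $\mathcal B$ is constant.*

*Proof.* Let $\mu$ be the monic minimal polynomial of $e$ over the fraction field of $\mathcal B$. Applying $\bar\partial$ to $\mu(e)=0$ gives an equation of lower degree. So $\bar\partial$ kills the coefficients of $\mu$.

A quotient $u/v$ of real-analytic functions killed by $\bar\partial$ is meromorphic, because its local complexification $u(z,w)/v(z,w)$ is independent of $w$. Since $\mu$ divides a monic polynomial over $\mathcal B$, its roots, and hence its coefficients, are bounded on a dense subset of $\mathbb C$. By Liouville's theorem the coefficients are constant, and so is $e$. ∎

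**Lemma 3.3.** *Let $\chi(x)$ be monic of degree $d$, and let $\varphi(x)$ have degree less than $dr$, both with indeterminate coefficients. Expand*
$$\frac{\chi'}{\chi}+\Big(\frac{\varphi}{\chi^r}\Big)'=\sum_{j\ge0}t_jx^{-j-1}.$$
*Then the coefficients of $\chi$ are integral over $\mathbb C[t_1,t_2,\dots]$.*

*Proof.* Give weight $i$ to the coefficient of $x^{d-i}$ in $\chi$ and to that of $x^{dr-i}$ in $\varphi$. Then $t_j$ is homogeneous of weight $j$. If $t_j=0$ for all $j\ge1$, the rational function is $d/x$. Comparing residues gives $\chi=x^d$, and then $\varphi=0$.

By the Nullstellensatz, the $t_j$ with $j\geq1$ generate an ideal of finite codimension in the polynomial ring of all the coefficients. By the graded Nakayama lemma, that ring is a finite module over $\mathbb C[t_1,t_2,\dots]$. ∎

*Proof of Theorem 3.1.* Consider the commuting operators
$$P=\partial+(\lambda^{-1}-1)\Phi,\qquad Q=\bar\partial+(1-\lambda)\Phi^*.$$
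They act on matrices column by column. We have $\partial(EX)=E\,PX$ and $\bar\partial(EX)=E\,QX$.

### Step 1. The local formal normal form

On a small disc, treat $\bar z$ as an independent complex variable and solve the linear ordinary differential equation $Qh=0$. This gives $h\in\mathrm{GL}_n(\mathcal A[[\lambda]])$ with $h^{-1}Qh=\bar\partial$. Then $h^{-1}Ph=\partial+M$, where $M$ is a formal Laurent series with coefficients holomorphic in $z$.

Turrittin's theorem ([Tu], [Wa, Ch. II]) says the following about such an operator. On a suitable subdisc $\Delta$, and for some $s=\lambda^{1/m}$, it is conjugate to $\partial+\operatorname{diag}(q_1,\dots,q_n)$ by an invertible formal Laurent series in $s$ with holomorphic coefficients. Each $q_i$ is a polynomial in $s^{-1}$ without constant term, with coefficients holomorphic on $\Delta$.

Thus there is $T\in\mathrm{GL}_n(\mathcal A((s)))$ with
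$$T^{-1}PT=\partial+\operatorname{diag}(q_i),\qquad T^{-1}QT=\bar\partial.\tag{7}$$
Fix $N\ge1$ with $T^{\pm1}=O(s^{-N})$. Since $(\lambda P)^j=O(1)$, we have $(\lambda\partial+\lambda q_i)^j=O(s^{-2N})$ for every $j$. Hence $q_i=O(\lambda^{-1})$.

If $\Phi$ is everywhere semisimple, we can obtain (7) directly with
$$m=1,\qquad T^{\pm1}=O(1).\tag{8}$$
Indeed, the functions $\operatorname{tr}\Phi^j$ are bounded and holomorphic, so $\Phi$ has constant eigenvalues. The residue of $M$ can therefore be made a constant diagonal matrix $A$ on a small disc. Since $\operatorname{ad}A$ is invertible on its image, successive conjugations by $1+\lambda^jY_j$, $j\ge1$, reduce the operator to $\partial+\lambda^{-1}A+M'$ with $M'=O(1)$ and $[A,M']=0$. An invertible solution of $\partial S+M'S=0$ commuting with $A$ removes $M'$.

### Step 2. The eigenvalues are constant and the projections are global

For $I\subset\{1,\dots,n\}$, let $1_I$ be the corresponding diagonal projection and put $\pi_I=T1_IT^{-1}$. For $0\le a\le m$, put $i$ and $j$ in the same *$a$-class* if $q_i-q_j=O(s^{-a})$. For an $a$-class $I$, let $q_I$ be the common part of the $q_i$, $i\in I$, of degree greater than $a$ in $s^{-1}$.

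We prove by descending induction on $a$ that *for each $a$-class $I$, the polynomial $q_I$ is independent of $z$ and $\pi_I$ has coefficients in $\mathcal B$.* For $a=m$ there is one class, with $q_I=0$ and $\pi_I=1$.

Assume the claim for some $a\ge1$, and fix an $a$-class $I$. Put $\theta=s^a(P-q_I)$. For $i\in I$, write
$$\theta_i=s^a(\partial+q_i-q_I)=c_i(z)+O(s).$$
For a polynomial $p$, let $\ell_z(p)$ be the coefficient of $s^0$ at $z$ in the trace of the matrix $p(\theta)\pi_I$. By the induction hypothesis, $t_j(z)=\ell_z(x^j)$ belongs to $\mathcal B$. On $\Delta$, (7) gives $\ell_z=\sum_{i\in I}\ell_{z,i}$, where $\ell_{z,i}(p)$ is the coefficient of $s^0$ at $z$ in
$$\sum_l T_{li}\;p(\theta_i)\big((T^{-1})_{il}\big).$$

We claim that
$$\ell_{z,i}(1)=1,\qquad \ell_{z,i}\big((x-c_i(z))^j\big)=0\quad(j>4N).$$
The first equation is $(T^{-1}T)_{ii}=1$. For the second, expand at $z_0\in\Delta$. Give $z-z_0$ and $\bar z-\bar z_0$ weight $1$, and give $s$ weight $2$. The entries of $T^{\pm1}$ have weight at least $-2N$, and $\theta_i-c_i(z_0)$ raises weight by at least $1$. So no term of weight $0$ remains when $j>4N$.

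It follows that for $z\in\Delta$,
$$\sum_{j\ge0}t_j(z)x^{-j-1}=\sum_{i\in I}\Big(\frac1{x-c_i(z)}+\sum_{j=1}^{4N}\frac{a_{ij}(z)}{(x-c_i(z))^{j+1}}\Big)$$
for some numbers $a_{ij}(z)$. This has the form in Lemma 3.3, with $\chi=\prod_{i\in I}(x-c_i)$ and $r=4N$. So the $c_i$ are integral over $\mathcal B$. By Lemma 3.2 they are constant.

The $(a-1)$-classes in $I$ are the nonempty sets $I'=\{i\in I:c_i=c\}$. Choose a polynomial $p_J$ congruent to $1$ modulo $(x-c)^J$, and to $0$ modulo $(x-c_i)^J$ whenever $c_i\neq c$. Since $\theta_i-c_i=O(s)$, we have, as operators,
$$p_J(\theta)\circ\pi_I=\pi_{I'}+O(s^{J-2N}).\tag{9}$$
Applying this to the identity matrix shows that each coefficient of $\pi_{I'}$ lies in $\mathcal B$. This completes the induction.

At $a=0$ we obtain distinct polynomials $q\in s^{-1}\mathbb C[s^{-1}]$ and complementary projections $\pi_q\in M_n(\mathcal B((s)))$ commuting with $P$ and $Q$.

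### Step 3. A bound on the poles

We show that
$$(P-q)^iQ^j\pi_q=O(\lambda^{1-n})\qquad(i,j\ge0).\tag{10}$$
The method is the lattice saturation of Gérard and Levelt [GL].

Let $\mathbb F$ be the fraction field of $\mathcal A$. Put $\Theta_a=s^a(P-\sum_Iq_I\pi_I)$, summing over the $a$-classes. We construct $\mathbb F[[s]]$-lattices $L_a\subset\mathbb F((s))^n$ stable under $\Theta_a$ and under the projections of the $a$-classes. Start with $L_m=\mathbb F[[s]]^n$.

Given $L_a$ with $a\ge1$, formula (9) shows that it is also stable under the projections $\pi_{I'}$ of the $(a-1)$-classes. It is therefore stable under $s\Theta_{a-1}$, which differs from $\Theta_a$ by a constant linear combination of these projections. Put
$$L_{a-1}=\sum_{j\ge0}\Theta_{a-1}^jL_a.$$
This is a lattice, since $\Theta_{a-1}$ preserves every $s^{-j}T\mathbb F[[s]]^n$. It has the required stability.

Consider the images of the partial sums in the $n$-dimensional space $L_{a-1}/sL_{a-1}$. They form an increasing chain that exhausts the space. The first term is nonzero, and the chain is stationary once two consecutive terms agree. So the terms with $j\le n-1$ already span. By Nakayama's lemma they generate $L_{a-1}$, whence $L_a\subset L_{a-1}\subset s^{1-n}L_a$.

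Thus $L_m\subset L_0\subset\lambda^{1-n}L_m$. The operator $Q$ preserves $L_m$, while $\pi_q$ and $(P-q)\pi_q=\Theta_0\pi_q$ preserve $L_0$. Since $Q$ commutes with $\pi_q$, this proves (10). In the semisimple case, (7) and (8) give (10) with $O(1)$ on the right.

### Step 4. The projections converge

Let $\mathscr D$ be the ring of linear differential operators on matrix functions with coefficients in $\mathcal B$. In $\mathscr D((s))$ put
$$\mathbf P=\partial+(\lambda^{-1}-1)\operatorname{ad}\Phi,\qquad\mathbf Q=\bar\partial+(1-\lambda)\operatorname{ad}\Phi^*,\qquad e_{qq'}Y=\pi_qY\pi_{q'}.$$
By (7), $(\mathbf P-q+q')^je_{qq'}=O(s^{-4N})$ for every $j$. For $q\ne q'$ we have $(q-q')^{-1}=O(s)$. So the series
$$\mathcal D_{qq'}=\sum_{j\ge0}(-1)^j(q-q')^{-j-1}(\mathbf P-q+q')^je_{qq'}$$
converges $s$-adically in $\mathscr D((s))$, and $\mathcal D_{qq'}\mathbf P=e_{qq'}$.

Fix $q$. Write $\pi=\pi_q$ and $\mathcal EY=\pi Y+Y\pi-Y$. Then $\mathcal E^2Y=\pi Y\pi+(1-\pi)Y(1-\pi)$. With $\mathcal D=\sum_{q'\ne q}(\mathcal D_{qq'}+\mathcal D_{q'q})$ we obtain
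$$1=\mathcal D\mathbf P+\mathcal E^2.$$

Let $\pi^\circ,\mathcal D_0,\mathcal E_0$ be obtained from $\pi,\mathcal D,\mathcal E$ by discarding the terms of order at least $r$ in $s$. For large $r$,
$$1=\mathcal D_0\mathbf P+\mathcal E_0^2+s\mathcal R,\qquad \mathcal R\in\mathscr D[s],\quad s^{r-1}\mathcal E_0\in\mathscr D[s].\tag{11}$$
Write $\pi=\pi^\circ+s^rX$ with $X\in M_n(\mathcal B[[s]])$. The equations $\mathbf P\pi=\mathbf Q\pi=0$ and $\pi^2=\pi$ show that
$$\mathbf PX,\qquad\mathbf QX,\qquad\mathcal E_0X+s^rX^2$$
are Laurent *polynomials* in $s$ with coefficients in $M_n(\mathcal B)$.

The operators in (11) lose derivatives. We recover them from the $\bar\partial$-equation. Let $\kappa$ be the Cauchy kernel multiplied by a cut-off function that equals $1$ near $0$. Then $\bar\partial\kappa=\delta_0-\rho$ with $\rho$ smooth and compactly supported. So $Y=\rho*Y+\kappa*\bar\partial Y$ for every smooth $Y$.

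Choose the support so small that $Y\mapsto\kappa*[\Phi^*,Y]$ has norm less than $1$ on the Banach space $C_b$ of bounded continuous matrix functions. For each $D\in\mathscr D$, integration by parts shows that $Y\mapsto\rho*(DY)$ extends to a bounded operator on $C_b$.

Insert (11) in the first term of $X=\rho*X+\kappa*\bar\partial X$. The result is
$$X+(1-\lambda)\,\kappa*[\Phi^*,X]-s\,\rho*(\mathcal RX)+s^r\rho*\big(\mathcal E_0(X^2)\big)=b(s),\tag{12}$$
where
$$b=\kappa*(\mathbf QX)+\rho*\big(\mathcal D_0\mathbf PX+\mathcal E_0(\mathcal E_0X+s^rX^2)\big).$$
This $b$ is a Laurent polynomial with coefficients in $C_b$. It has no negative powers, because the left side of (12) has none.

Now regard $b$ as given and (12) as an equation for $X\in C_b$. It is a continuous polynomial equation in $(s,X)$. At $s=0$ its left side is an invertible linear operator. The holomorphic implicit function theorem gives a convergent power series solution. A formal power series solution is unique, since its coefficients are determined recursively.

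Hence $X$ converges in $C_b$, and $\pi_q$ converges on a punctured $s$-disc, uniformly in $z$. The equations $\mathbf P\pi_q=\mathbf Q\pi_q=0$ show that the differentiated series converge too. Therefore
$$\pi_q(z)=E(z)^{-1}\Pi_qE(z),\qquad\text{where }\Pi_q:=\pi_q(0).$$

### Step 5. Conclusion

Put $\eta=\sum q\,\Pi_q$ and $U=e^{-z\eta}E$. For fixed $w$, consider
$$Y(z)=U(w)^{-1}\Pi_qU(z)=e^{-(z-w)q}E(w)^{-1}E(z)\pi_q(z).$$
Its Laurent coefficients in $s$ are real-analytic in $z$, and
$$\partial^i\bar\partial^jY(w)=\big((P-q)^iQ^j\pi_q\big)(w).$$
By (10), the coefficients of order less than $m(1-n)$ have zero Taylor series at $w$. They therefore vanish identically, which proves (6).

Summing (6) over $q$, and taking $w=0$ or $z=0$, shows that $U$ is moderate. In the semisimple case (6) holds with $O(1)$. Then $U^{\pm1}$ and the $\Pi_q$ are holomorphic. Each $q$ is a constant multiple of $\lambda^{-1}$, so $\eta$ has semisimple residue. ∎

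When $\eta=0$, the implication in Step 5 is one direction of the bounded powers criterion of [APW].

## 4. From the exponent to a vacuum

**Lemma 4.1.** *Two polar elements of $\mathfrak l$ are $\mathcal L$-conjugate if all invariant polynomials agree on them. This holds in particular if they have the same eigenvalues, with multiplicity, in every representation.*

*Proof.* Invariant polynomials are generated by traces of powers in representations, and they separate semisimple conjugacy classes. So the two elements are conjugate under $G^{\mathbb C}(\overline{\mathcal M})$.

The group $\mathcal L$ consists of the rational points of a form of $G^{\mathbb C}$ over the field of meromorphic germs in $\lambda^k$. By Puiseux's theorem this field has absolute Galois group $\widehat{\mathbb Z}$, so it has cohomological dimension $1$. Steinberg's theorem [St, Thm 1.9] says that over a perfect field of cohomological dimension at most $1$, every torsor under a connected linear group has a rational point. The conjugating elements form a torsor under the centraliser of a semisimple Lie algebra element, and this centraliser is connected. ∎

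**Lemma 4.2.** *Every polar $\eta\in\mathfrak l$ is $\mathcal L$-conjugate to a Laurent polynomial $\eta_1=\beta\mathbf q\beta^{-1}$ with the following properties, for some $s=\lambda^{1/m}$.*

- *$\mathbf q\in s^{-1}\mathfrak t^{\mathbb C}[s^{-1}]$, for a maximal abelian subalgebra $\mathfrak t\subset\mathfrak g$.*
- *$\beta=\lambda^X$ with $X\in i\mathfrak k$, and $\beta$ is a Laurent polynomial in $s$.*
- *$\sigma\beta=\beta t^{-1}$ and $\sigma\mathbf q=t\mathbf qt^{-1}$ for some $t\in K$.*

*Proof.* Conjugate $\eta$ over $\overline{\mathcal M}$ to some $\mathbf q\in\mathfrak t^{\mathbb C}\otimes\overline{\mathcal M}$. Since $\eta$ is polar, $\mathbf q\in s^{-1}\mathfrak t^{\mathbb C}[s^{-1}]$.

As $\sigma\eta=\eta$, the elements $\mathbf q$ and $\sigma\mathbf q$ are conjugate over $\overline{\mathcal M}$. They are then conjugate by a constant element of $G$. This is because $\tau^{-1}\mathfrak t$ is $G$-conjugate to $\mathfrak t$, and conjugate elements of a Cartan subalgebra are Weyl-conjugate. So
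$$\mathbf q(e^{2\pi i/km}s)=y\,\mathbf q(s)\,y^{-1}\quad\text{for some }y\in G\hat\tau.$$

We may take $y$ of finite order. Indeed, $y^{km}$ centralises $\mathbf q$, and so does the torus $S\subset G$ that is the identity component of $\overline{\langle y\rangle}$. Choose $r\ge1$ and $y_0\in S$ with $y^r=y_0^r$, and replace $y$ by $yy_0^{-1}$.

The group $G$ acts isometrically on $G\hat\tau$ by conjugation. A shortest geodesic between the orbits of $\hat\tau$ and $y$ can be moved to start at $\hat\tau$. Its direction is orthogonal to $(1-\tau)\mathfrak g$, so it lies in $\mathfrak k$. After conjugating $\mathbf q$ and $y$ by an element of $G$, we therefore have
$$y=t\hat\tau,\qquad t=\exp(-2\pi iX/k),\qquad X\in i\mathfrak k.$$
As $t$ has finite order, $X$ has rational eigenvalues. Enlarge $m$ so that $\beta=\lambda^X$ is a Laurent polynomial in $s$.

The formulas for $\sigma\beta$ and $\sigma\mathbf q$ follow. They give $\sigma\eta_1=\eta_1$, so $\eta_1\in\mathfrak l$. Now apply Lemma 4.1. ∎

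For a polar $\eta=\sum q\,\Pi_q\in\mathfrak l$, define
$$\eta^\vee=\sum\bar q\,\Pi_q.$$
This has bounded eigenvalues and commutes with everything that commutes with $\eta$. Since $\beta$ is unitary on the circle and $\mathbf q$ is diagonal in a constant unitary basis, $\eta_1^\vee=\bar\eta_1$. In particular $\eta^\vee\in\mathfrak l$.

Call $u\in\mathcal L$ *adapted* to $\eta$ if the lattice $u\mathcal O^n$ is stable under $\lambda\eta$ and $\eta^\vee$. Equivalently, $u^{-1}\eta u\in\mathfrak l_{-1}$ and $u^{-1}\eta^\vee u\in\mathfrak l_0$.

**Lemma 4.3.** *Let $F$ have exponent $\eta$, and let $u$ be adapted to $\eta$. Then there is a decomposition $F=\gamma(g\#F^0)R$ as in (5), with $F^0$ a vacuum, $g(0)\in B$, and*
$$\gamma\in u\mathcal L^+,\qquad\gamma\,(g\#F^0)(z)\in e^{z\eta}u\,\mathcal L^+.\tag{13}$$

*Proof.* Write $\eta=u_1\eta_1u_1^{-1}$ as in Lemma 4.2. By (2), after multiplying $u$ on the right by an element of $\mathcal L^+$, we may assume $u_1^{-1}u\in\Lambda_{\rm alg}$.

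Then $\eta_0=u^{-1}\eta u$ is a Laurent polynomial and $\bar\eta_0=u^{-1}\eta^\vee u$. These two loops commute, and they lie in $\mathfrak l_{-1}$ and $\mathfrak l_0$ respectively. So $\eta_0=\lambda^{-1}A+C$ is a vacuum potential.

Factor $u=\gamma g$ and apply Lemma 2.1(d). Finally $uF^0=e^{z\eta}ue^{\bar z\bar\eta_0}$, which gives (13). ∎

It remains to find an adapted element. The next lemma uses the fact that $F^{-1}\partial F$ has only a simple pole.

**Lemma 4.4.** *If an extended framing $F$ has exponent $\eta$, there is $\zeta\in\mathfrak l_{-1}$ such that $\zeta_{\rm pol}$ is $\mathcal L$-conjugate to $\eta$.*

*Proof.* Write $\eta=u_1\beta\mathbf q\beta^{-1}u_1^{-1}$ as in Lemma 4.2, and $F(z)=u_1\beta e^{z\mathbf q}Z(z)$. The family $Z$ is moderate and $G^{\mathbb C}$-valued, and $\sigma Z=tZ$. Moreover,
$$Z^{-1}\mathbf qZ+Z^{-1}\partial Z=F^{-1}\partial F=O(\lambda^{-1}).$$

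For large $d$, the lattices $Z(z)\mathcal O_s^n$ define a smooth map from $\mathbb C$ to a Grassmannian of $s^{-d}\mathcal O_s^n/s^d\mathcal O_s^n$. By the Cartan decomposition ([PrS, Ch. 8]), each $Z(z)$ lies in $G^{\mathbb C}(\mathcal O_s)\,s^\mu\,G^{\mathbb C}(\mathcal O_s)$ for a cocharacter $\mu$ of a fixed maximal torus. Only finitely many $\mu$ occur, since $Z$ is moderate.

The image of our map thus lies in finitely many $G^{\mathbb C}(\mathcal O_s)$-orbits, each a locally closed submanifold. So some nonempty open subset of $\mathbb C$ maps into a single orbit. At a point $z_0$ of this subset the derivative is tangent to the orbit. This means that at $z_0$,
$$Z^{-1}\partial Z-Z^{-1}VZ=O(1)\quad\text{for some }V\in\mathfrak g^{\mathbb C}\otimes\mathcal O_s.$$
Hence $\zeta=Z(z_0)^{-1}(\mathbf q+V)Z(z_0)=O(\lambda^{-1})$.

Applying $\sigma$ to $\zeta$ only replaces $V$ by $t^{-1}(\sigma V)t$. After averaging over the powers of $\sigma$, we may assume $\zeta\in\mathfrak l_{-1}$.

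In any representation of $G$, the matrix $\mathbf q$ is diagonal in a constant basis and $V$ is bounded. By Gershgorin's theorem, the eigenvalues of $\mathbf q+V$ can be matched with those of $\mathbf q$ so that the differences stay bounded as $s\to0$. So $\zeta_{\rm pol}$ and $\eta$ have the same eigenvalues in every representation. Lemma 4.1 completes the proof. ∎

The variety in the next proof is an analogue of the fixed point varieties of Kazhdan and Lusztig [KL].

**Lemma 4.5.** *Let $\zeta\in\mathfrak l$ be $\mathcal L$-conjugate to an element of $\mathfrak l_{-1}$. Let $H\subset\mathcal L$ be a moderate abelian subgroup that centralises $\zeta$. Then some lattice $u\mathcal O^n$, with $u\in\mathcal L$, is stable under $\lambda\zeta$ and under a finite-index subgroup of $H$.*

*Proof.* First we show that the set
$$\mathcal Y_d=\{u\mathcal O^n:u\in\mathcal L,\ u^{\pm1}=O(\lambda^{-d})\}$$
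is Zariski closed in the Grassmannians of $\lambda^{-d}\mathcal O^n/\lambda^d\mathcal O^n$. Consider the affine variety of those $u\in\mathcal L$ for which $u^{\pm1}$ are Laurent polynomials with degrees in $[-d,d]$. By (2), $\mathcal Y_d$ is the image both of this variety and of its compact subset of elements of $\Lambda_{\rm alg}$. So $\mathcal Y_d$ is constructible and compact, hence Zariski closed.

We may assume $\zeta\in\mathfrak l_{-1}$. Since $H$ is moderate, $W_+=\sum_{h\in H}h\mathcal O^n$ and $W_-=\bigcap_{h\in H}h\mathcal O^n$ are lattices. Both are stable under $H$ and $\lambda\zeta$.

The $\lambda\zeta$-stable lattices $u\mathcal O^n$, $u\in\mathcal L$, between $W_-$ and $W_+$ form a projective variety, which contains $\mathcal O^n$. This variety is stable under the Zariski closure of the image of $H$ in $\mathrm{GL}(W_+/W_-)$. The identity component of that closure is connected and abelian. By Borel's fixed point theorem it fixes a point of the variety. ∎

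A finite-index subgroup of $H$ contains every one-parameter subgroup of $H$. So the lattice in Lemma 4.5 is also stable under the generators of those subgroups.

**Proof of Theorem A.** The exponent $\eta$ exists by Theorem 3.1 or Lemma 2.1(c). It is unique and lies in $\mathfrak l$ by Lemma 2.1(b).

By Lemma 4.4, there is $\zeta\in\mathfrak l$, conjugate into $\mathfrak l_{-1}$, with $\zeta_{\rm pol}=\eta$. Put $\nu=\zeta-\eta$. The elements $\eta,\nu,\eta^\vee$ commute, and the last two have bounded eigenvalues. So
$$H=\{\exp(a\nu+b\eta^\vee):a,b\in\mathbb C\}$$
is a moderate abelian group centralising $\zeta$.

Lemma 4.5 gives a lattice $u\mathcal O^n$ stable under $\lambda\zeta$, $\nu$ and $\eta^\vee$. It is then stable under $\lambda\eta$, so $u$ is adapted. By Lemma 4.3, $F$ is equivalent to a vacuum. The classification follows from Lemmas 2.1(d) and 4.1. ∎

**Proof of Theorem B.** Dressing preserves the conjugacy class of $\Phi(z)$, and the normal matrix $A$ in (4) is semisimple. This gives necessity.

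Conversely, suppose $\Phi$ is bounded and everywhere semisimple. By Theorem 3.1, $F(z)\in e^{z\eta}\mathcal L^+$, where $\eta\in\mathfrak l_{-1}$ has semisimple residue. So $F=F^\eta$ up to gauge, and (4) applies. ∎

## 5. Tori

Let $f$ have period lattice $\Gamma$, based framing $F$ and exponent $\eta$. In this section put $U=e^{-z\eta}F$.

As $\Phi$ is periodic, $E(z+v)=M_vE(z)$ for $v\in\Gamma$. Here $v\mapsto M_v=E(v)$ is a homomorphism into $\Lambda$ with $M_v|_{\lambda=1}=1$. In the untwisted case also $M_v|_{\lambda=-1}=1$. Correspondingly, $F(z+v)\in M_vF(z)K$.

The elements $\mu_v=e^{-v\eta}M_v\in U(v)K$ form a moderate family in $\mathcal L$, and
$$U(z+v)\in e^{-z\eta}\mu_ve^{z\eta}\,U(z)K.$$
By Lemma 2.1(a), $\mu_v$ commutes with $\eta$, and hence so does $M_v$. Therefore $v\mapsto\mu_v$ is a homomorphism, and
$$U(z+v)\in\mu_vU(z)K.\tag{14}$$

**Lemma 5.1.** *For every adapted $u$, the framing $g\#F^0$ of Lemma 4.3 has finite type.*

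*Proof.* We first approximate $\eta$ by polynomials, using the finite-dimensionality argument of [PiS] and [BFPP].

The field $X=E^{-1}\eta E=\sum X_j\lambda^j$ is $\Gamma$-periodic and has a pole of bounded order. It satisfies $\mathbf PX=\mathbf QX=0$, that is,
$$(\partial-\operatorname{ad}\Phi)X_j=-[\Phi,X_{j+1}],\qquad(\bar\partial+\operatorname{ad}\Phi^*)X_{j+1}=[\Phi^*,X_j].$$
By (1), it follows that
$$(\bar\partial+\operatorname{ad}\Phi^*)(\partial-\operatorname{ad}\Phi)X_j+[\Phi,[\Phi^*,X_j]]=0.$$
The periodic $\mathfrak g^{\mathbb C}$-valued solutions of this elliptic equation form a finite-dimensional space $\mathcal J$.

On $\mathcal J\otimes\mathbb C((\lambda))$, the equations $\mathbf PX=\mathbf QX=0$ form a finite linear system with coefficients in $\mathbb C[\lambda^{\pm1}]$. So $X$ is a $\mathbb C((\lambda))$-linear combination of Laurent polynomial solutions. Truncating the scalar coefficients gives Laurent polynomial solutions that agree with $X$ to any prescribed order.

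Let $\mathcal P$ be the space of $\mathfrak g^{\mathbb C}$-valued Laurent polynomials $p$ such that $F(z)^{-1}pF(z)$ is a Laurent polynomial for every $z$. Evaluating the solutions above at $z=0$ shows that $\mathcal P$ approximates $\eta$ to any order. The space $\mathcal P$ is stable under $\sigma$, so by averaging we may take the approximations twisted. It is also stable under $p\mapsto\bar p$. By Lemma 2.1(a), all its elements commute with $\eta$.

By (13), $\eta'=\gamma^{-1}\eta\gamma$ lies in $\mathfrak l_{-1}$, and $(g\#F^0)(z)\in e^{z\eta'}\mathcal L^+$. Choose a twisted $p\in\gamma^{-1}\mathcal P\gamma$ with $p-\eta'\in\mathfrak l_0$. Both $p$ and $\bar p$ commute with $\eta'$.

For large $d\equiv1\pmod k$, put
$$\xi=\lambda^{1-d}p+\lambda^{d-1}\bar p,\qquad\zeta=\lambda^{d-1}\xi.$$
Then $\xi=\bar\xi$ has degrees in $[-d,d]$. Also $\zeta-\eta'$ lies in $\mathfrak l_0$ and commutes with $\eta'$. So $e^{z\zeta}\in e^{z\eta'}\mathcal L^+$, and $g\#F^0=F^\zeta$ up to gauge. ∎

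**Proof of Theorem C.** The proof of Theorem A shows that $\eta$ is conjugate into $\mathfrak l_{-1}$. Apply Lemma 4.5 with $\zeta=\eta$ and
$$H=\{\mu_v\exp(b\eta^\vee):v\in\Gamma,\ b\in\mathbb C\}.$$
We obtain an adapted $u$ with $u^{-1}\mu_vu\in\mathcal L^+$ for all $v$ in a finite-index subgroup $\Gamma'\subset\Gamma$.

Let $F'=\gamma(g\#F^0)$ be given by Lemma 4.3. For $v\in\Gamma'$,
$$F'(z+v)\mathcal L^+=M_ve^{z\eta}\mu_v^{-1}u\,\mathcal L^+=M_vF'(z)\mathcal L^+.$$
So $F'(z+v)\in M_vF'(z)K$, and the framed map is $\Gamma'$-periodic. Lemma 5.1 gives finite type. ∎

The next statement extends the constancy theorem of [PW] from Grassmannians to all our targets.

**Proposition 5.2.** *A doubly periodic map that has both finite type and finite uniton number is constant.*

*Proof.* The powers $M_v^j=M_{jv}$ are Laurent polynomials of bounded degree. So the eigenvalues of $M_v$ are bounded near $0$ and $\infty$, and its characteristic polynomial is independent of $\lambda$. Since $M_v$ is unitary on $S^1$ and equals $1$ at $\lambda=1$, we get $M_v=1$.

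Therefore $z\mapsto F(z)\mathcal O^n=e^{z\zeta}\mathcal O^n$ is doubly periodic. The group $e^{z\zeta}$ is moderate, so it acts on a finite-dimensional space $W_+/W_-$ as in Lemma 4.5. By the Plücker embedding, we obtain a compact orbit of a complex linear one-parameter group in a projective space.

Jordan normal form shows that the orbit tends to a fixed point along a generic ray in $\mathbb C$. A compact orbit is therefore a point. So $F(z)\in K$ for all $z$. ∎

## 6. The unitary group

**Lemma 6.1.** *Let $E,E_0$ be extended solutions into $\mathrm U(n)$, equal to $1$ at $\lambda=1$. Put $W=E\mathcal O^n$ and $W_0=E_0\mathcal O^n$, and suppose $\lambda^rW_0\subset W\subset W_0$. Then*
$$E=E_0(p_1+\lambda p_1^\perp)\cdots(p_r+\lambda p_r^\perp),$$
*where every partial product $E_j$ is an extended solution. If $E$ and $E_0$ have the same monodromy under a translation, then so does every $E_j$.*

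*Proof.* This is Segal's filtration argument [Se]. The extended solution equations for $W$ are
$$\bar\partial W\subset W,\qquad\lambda\partial W\subset W,\tag{15}$$
and likewise for $W_0$. So $W_0/\lambda^rW_0$ is a holomorphic vector bundle of finite rank, in which $W$ and each $\lambda^jW_0$ define holomorphic subbundles.

The sum $W_j=W+\lambda^jW_0$ has constant rank off a discrete set. It extends across that set as a holomorphic subbundle. By continuity the extension satisfies (15), and $\lambda W_{j-1}\subset W_j\subset W_{j-1}$.

These inclusions define $p_j$ inductively by $E_{j-1}^{-1}W_j=(p_j+\lambda p_j^\perp)\mathcal O^n$. By (15), $E_j$ is an extended solution. Since $W_r=W$, we have $E_r=E$. The construction is equivariant under a common monodromy. ∎

For extended solutions related by a factor $R$ as in (5), the hypothesis holds after multiplication by a scalar power of $\lambda$. This justifies the phrase "adding finitely many unitons".

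**Proof of Theorem D.** Take $F=E$ in the untwisted case. With the notation of Theorem 3.1, put
$$L=\mathcal M^n\cap\sum_{q,\,z}\Pi_qU(z)\,\mathcal O_s^n.$$
By (6), for every $w$,
$$U(w)\mathcal O^n\subset L\subset\lambda^{1-n}U(w)\mathcal O^n.\tag{16}$$
So $L=u\mathcal O^n$ for some $u\in\mathrm{GL}_n(\mathcal M)=\mathcal L$. The scalars $\lambda q$ and $\bar q$ lie in $\mathcal O_s$, so $L$ is stable under $\lambda\eta$ and $\eta^\vee$. Thus $u$ is adapted.

Let $E_0$ be the extended solution of the framing $\gamma(g\#F^0)$ from Lemma 4.3. Then $W_0=E_0\mathcal O^n=e^{z\eta}L$, and (16) gives $\lambda^{n-1}W_0\subset E\mathcal O^n\subset W_0$. Lemma 6.1 gives the factorisation.

In the periodic case, (14) gives $\mu_vL=L$ for every $v\in\Gamma$. So $W_0(z+v)=M_vW_0(z)$, and all the $E_j$ have monodromy $M_v$. Since $M_v|_{\lambda=-1}=1$, the associated maps are $\Gamma$-periodic. Lemma 5.1 gives finite type.

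For optimality, let $V_1\subset\dots\subset V_n=\mathbb C^n$ be the osculating flag of the curve $[1:\wp:\dots:\wp^{n-1}]$. Then $W=\sum_{j=0}^{n-1}\lambda^jV_{j+1}\otimes\mathcal O$ satisfies (15) and defines a harmonic torus of finite uniton number.

Suppose it is obtained by adding $r<n$ unitons to a torus of finite type or to a dressed vacuum. The starting map has finite uniton number, so it is constant. In the first case this is Proposition 5.2, and in the second the vacuum potential must be $0$.

Hence $\lambda^rL\subset W(z)\subset L$ for a constant lattice $L$. The lines $V_1(z)$ span $\mathbb C^n$, so $L\supset\mathcal O^n$. This forces $V_{r+1}=\mathbb C^n$, so $r=n-1$. ∎

## 7. The Lipschitz condition is sharp

**Proof of Theorem E.** Take $G=\mathrm{SU}(2)$ and $\hat\tau=\operatorname{diag}(1,-1)$. We consider based framings with $\Phi^2=1$.

*A formal obstruction.* The operator $D=\lambda P$ satisfies $D=O(1)$ and $D^2-1=O(\lambda)$. Choose polynomials $p_J\equiv\pm1$ modulo $(x\mp1)^J$. Then the $\lambda$-adic limit
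$$S(F)=\lim_{J\to\infty}\big(p_J(D)1\big)(0)\in M_2(\mathbb C[[\lambda]])$$
exists. Each coefficient is a fixed polynomial in finitely many derivatives of $\Phi$ at $0$.

Suppose $F$ has an exponent $\eta=\sum q\,\Pi_q$, and put $U=e^{-z\eta}E$. For every polynomial $p$,
$$p(\lambda q+\lambda\partial)(\Pi_qU)=\Pi_qU\cdot p(D)1.$$
Taking $p=x^2-1$ and comparing the lowest-order terms shows that $\lambda q\to\epsilon_q\in\{1,-1\}$ as $\lambda\to0$. Taking $p=p_J$ and $z=0$ then gives $S(F)=\sum\epsilon_q\Pi_q$. So *if $F$ has an exponent, $S(F)$ converges.*

*The construction.* Put $b_0=c_0=1$. For $j\geq1$ and numbers $0<\delta_j<1$ to be chosen, put
$$b_j=(1-4^j\lambda^2)\,b_{j-1},\qquad c_j=\big(1-(4^j-\delta_j)\lambda^2\big)\,c_{j-1}.$$
For $j\ge0$ let
$$\zeta_j=\lambda^{-1}\begin{pmatrix}0&b_j\\c_j&0\end{pmatrix},\qquad F_j=F^{\zeta_j}.$$
Then $\Phi_j^2=1$. By (3), $\|\Phi_j\|\le C_j:=\prod_{i=1}^j(1+4^i)$, whatever the $\delta_i$ are.

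The formula for $S$ gives $S(F_j)=\lambda\zeta_j/\sqrt{b_jc_j}$. For $j\ge1$, its entry $\sqrt{b_j/c_j}$ has radius of convergence $2^{-j}<1/j$. So for some $n_j\ge j$, the coefficient of $\lambda^{n_j}$ in $S(F_j)$ has norm greater than $j^{n_j}$.

If $\delta_j$ were $0$, then $\zeta_j-\zeta_{j-1}$ would be $O(\lambda)$ and would commute with $\zeta_{j-1}$, giving $F_j=F_{j-1}$. Hence $F_j\to F_{j-1}$ smoothly on compact sets as $\delta_j\to0$.

Choose radii $0=r_0<r_1<\cdots$ tending to infinity, with $\psi(r_j)\ge C_j$. Then choose the $\delta_j$ successively, so small that:

- the coefficients of $F_j^{-1}dF_j$ and $F_{j-1}^{-1}dF_{j-1}$, and also the fields $\Phi_j$ and $\Phi_{j-1}$, differ by less than $2^{-j}$ in $C^j(\{|z|\le r_j\})$;
- the coefficients of $\lambda^{n_1},\dots,\lambda^{n_{j-1}}$ in $S(F_j)$ and $S(F_{j-1})$ differ by less than $2^{-j}$.

The $F_j$ converge to a based extended framing $F$ with $\Phi^2=1$. For $r_j\le|z|\le r_{j+1}$,
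$$\|\Phi(z)\|\le C_j+1\le\psi(|z|)+1.$$
The coefficient of $\lambda^{n_j}$ in $S(F)$ has norm at least $j^{n_j}-1$, so $S(F)$ diverges. Thus $F$ has no exponent. By Lemma 2.1(d), it is not equivalent to a vacuum. ∎
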